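\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\alt}{alt}
\newcommand{\eps}{\varepsilon}
\newcommand{\Os}{O^*}

\title{On the Path-Comparison Complexity of Undirected Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many comparisons between path weights are needed to find all shortest paths in a graph with $n$ nodes, $m$ edges, and unknown positive real edge weights.
Karger, Koller, and Phillips (1993) proved a lower bound of $\Omega(mn)$ for directed graphs, and this is now known to be tight.
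The undirected case was left open.
We show that the lower bound fails there, and we determine the right exponent:
\begin{itemize}
\item All shortest paths of an undirected graph can be found with an expected $n^{2+o(1)}$ comparisons, each between two \emph{simple} paths.
\item If the compared paths may repeat nodes, as the standard model permits, then $O(m \log^3 n)$ comparisons suffice deterministically.
\item Every connected graph requires $\Omega(m-n+1)$ comparisons. So the first bound has the optimal exponent of $n$, and the second is nearly optimal on every connected graph with $m \ge 2n$.
\end{itemize}
\end{abstract}

\section{Introduction}

The classical shortest path algorithms, such as those of Dijkstra, Bellman--Ford, and Floyd--Warshall, use the edge weights in only one way: they form two paths and ask which is lighter.
Karger, Koller, and Phillips \cite{KKP93} turned this observation into a model of computation.

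\begin{definition}[Path Comparisons]
An algorithm is given a graph $G=(V,E)$, but not its weights $w : E \to \mathbb{R}_{>0}$.
In a \emph{path comparison}, it names two walks $P, Q$ with arbitrary endpoints and learns whether $w(P)-w(Q)$ is negative, zero, or positive.
The comparison is \emph{simple} if neither walk repeats a node.
\end{definition}

In the \emph{all-pairs shortest paths} problem (APSP), the algorithm must output a shortest path between each pair of nodes.
Graphs have no loops or parallel edges, and we write $n := |V|$ and $m := |E|$.

\begin{theorem}[\cite{KKP93}] \label{thm:kkp}
On directed graphs with $m = \Omega(n)$ edges, APSP requires $\Omega(mn)$ path comparisons in the worst case.
\end{theorem}

Kawarabayashi, Kohara, and Masuda \cite{KKM26} recently matched this bound at all densities.
The proof of Theorem \ref{thm:kkp} relies on edge directions, and to our knowledge it has remained open whether the bound holds for undirected graphs.
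The known upper bounds for undirected graphs are cubic in the worst case.
This paper settles the question.

\subsection{Comparisons by Cancellation}

The following example shows what can be gained from undirected edges.

\begin{fact} \label{fct:fredman}
Suppose that $x, x'$ have three distinct common neighbors $y, y', z$.
Then one simple comparison decides which of $w(xy) - w(x'y)$ and $w(xy') - w(x'y')$ is larger.
\end{fact}
\begin{proof}
Compare the paths $(y, x, z, x', y')$ and $(y', x, z, x', y)$.
The two edges at $z$ cancel.
\end{proof}

Comparisons of this kind drive Fredman's decision tree of depth $O(n^{2.5})$ for APSP \cite{Fredman76}.
To get to the exponent $2$, we use alternating sums of weights along much longer paths and cycles.
These need many cancelling subpaths, which must avoid each other.
They must also avoid the shortest paths being extended, and those may cover most of the graph.
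Our main result is that this can be arranged in every graph.

\begin{theorem}[Main Result, Simple Comparisons] \label{thm:main}
There is a randomized algorithm that always solves APSP correctly on undirected graphs, makes only simple comparisons, and in expectation makes
$$n^2 \cdot 2^{O\left(\sqrt{\log n \log \log n}\right)} = n^{2+o(1)}$$
of them.
\end{theorem}

This is polynomially smaller than $mn$ whenever $m \ge n^{1+\Omega(1)}$.
The theorem counts comparisons, which is the resource bounded in Theorem \ref{thm:kkp}; it makes no claim about the time spent choosing them.
The exponent $2$ is optimal, as the next result shows when applied to a complete graph.

\begin{theorem}[Lower Bound] \label{thm:lower}
On any connected undirected graph, an APSP algorithm that is always correct makes at least $(m-n+1)\log_3 2$ path comparisons in expectation for some choice of weights.
\end{theorem}

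\subsection{The Walk Setting}

When walks may repeat nodes there is no disjointness to worry about, and short arguments give more.

\begin{theorem}[Main Result, Arbitrary Comparisons] \label{thm:walks}
On a connected undirected graph or a strongly connected directed graph, APSP can be solved deterministically with $O(m \log^3 n)$ path comparisons between walks of at most $5n$ edges.
\end{theorem}

The cubic barrier for \emph{running time} also disappears in this setting.
As in \cite{KKM26}, let walks be stored by pointers, so that a concatenation or a comparison takes unit time.

\begin{theorem} \label{thm:simulate}
Suppose that directed APSP with real weights and no negative cycles can be solved in time $T(n)$, using no operations on reals other than addition, subtraction, and comparison, and no real constant other than $0$.
Then on connected undirected graphs and strongly connected directed graphs, APSP can be solved in time $O(T(n)+m)$ by path comparisons.
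\end{theorem}

For example, this applies to the $n^3/2^{\Omega(\sqrt{\log n})}$ algorithm of Williams \cite{Williams18}.
See \cite{AV26, FPS26} for recent progress on the running time of real-weighted APSP.

\subsection{Other Related Work}

\paragraph{Path-Comparison Algorithms.}
Better bounds are known when the number $m^*$ of edges that lie on shortest paths is small.
The Hidden Paths algorithm \cite{KKP93} takes $O(m^* n + n^2 \log n)$ time, and Cantone and Savino \cite{CS26} obtain $O(m^* n + n^2 + m \log m)$.
Both bounds are cubic when $m^* = \Theta(n^2)$.

\paragraph{Linear Decision Trees.}
Kane, Lovett, and Moran \cite{KLM19} showed how to find the signs of many linear forms with few queries, when any two of the forms may be compared.
Theorem \ref{thm:walks} is a direct reduction to their theorem.
Theorem \ref{thm:main} uses their theorem only to preprocess short cycles, since the difference of two forms arising in APSP need not be a simple comparison.

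\paragraph{Tools.}
We grow trees by repeated subsampling, in the manner of the spanner algorithm of Baswana and Sen \cite{BS07}.
We also use color-coding \cite{AYZ95}, heavy paths \cite{ST83}, the logarithmic method \cite{BS80}, and Spira's idea of keeping one edge per settled node in a priority queue \cite{Spira73}.

\subsection{Paper Outline}

Section \ref{sec:robust} gives a condition under which a difference of two edge sets can be tested by a simple comparison.
Section \ref{sec:alt} applies it to alternating sums.
Section \ref{sec:main} uses these sums to discard most of the edges that Dijkstra's algorithm would examine, and then proves the theorems above.

\section{Robust Graphs and Simple Comparisons} \label{sec:robust}

\subsection{Definitions and Parameters}

We assume that $G$ is connected and that $n$ exceeds a sufficiently large constant.
Logarithms are base $2$.
Fix
$$k := \left\lceil \sqrt{\log n / \log\log n}\, \right\rceil, \qquad q := 8k, \qquad c := 8q.$$
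The notation $\Os(\cdot)$ hides factors of $2^{O(\sqrt{\log n \log\log n})}$.
In particular, $k^{O(k)}$, $n^{O(1/k)}$, and $\log n$ are all $\Os(1)$.

\begin{definition}[Colored and Robust Graphs]
A \emph{colored graph} has a color on each node, such that no node has two neighbors of the same color.
A set of nodes is \emph{$r$-small} if it uses at most $r$ colors.
A colored graph is \emph{robust} if its minimum degree exceeds $c$ and it is connected after the deletion of any $c$-small set, including the empty set.
\end{definition}

An $r$-small set may be very large, but each node has at most $r$ neighbors in it.

\subsection{Decomposing into Robust Graphs}

\begin{lemma} \label{lem:decomp}
From any colored graph on at most $n$ nodes, we can remove edges so that each remaining component is a single node or is robust.
Moreover, each removed edge can be charged to one of its endpoints so that each node is charged at most $c(1+\log n)$ times.
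\end{lemma}
\begin{proof}
Apply the following two operations until neither is possible.
\begin{itemize}
\item If a node has degree between $1$ and $c$, remove its edges and charge them to it.
This happens at most once per node.
\item If a component $C$ has a $c$-small set $Z$ with $C-Z$ disconnected, let $A$ be a smallest component of $C-Z$.
Remove the edges between $A$ and $Z$, and charge them to their endpoints in $A$.
Each node of $A$ is charged at most $c$ times, and the size of its component is at least halved.
So this happens at most $\log n$ times per node. \qedhere
\end{itemize}
\end{proof}

This decomposition makes no comparisons.
We apply it once to $G$, with all colors distinct, and call the remaining graph $G_0$.

\subsection{Completing Forests to Paths}

A \emph{linear forest} is a nonempty union of node-disjoint simple paths, each with at least one edge.
Its \emph{ends} are its nodes of degree $1$.
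We will complete two linear forests to simple paths by adding the same edges to both.
These edges come from the following theorem.

\begin{theorem}[Thomas and Wollan \cite{TW05}] \label{thm:tw}
In a $10t$-connected graph, for any $2t$ distinct nodes $a_1, b_1, \dots, a_t, b_t$, there are $t$ node-disjoint paths such that the $i^{th}$ joins $a_i$ to $b_i$.
\end{theorem}

\begin{lemma} \label{lem:link}
Let $C$ be a robust colored subgraph of $G$, and let $F^+, F^-$ be linear forests in $G$ with the same set $N$ of ends.
Suppose that:
\begin{enumerate}
\item $|N| \le q$, and at most one node of $N$ lies outside $C$, and
\item the set $I$ of nodes of $C$ that lie in $F^+ \cup F^-$ but not in $N$ is $q$-small.
\end{enumerate}
Then one simple comparison gives the sign of $w(F^+) - w(F^-)$.
\end{lemma}
\begin{proof}
Let $o$ be the node of $N$ outside $C$, or any node of $N$ if there is none.
We first add virtual edges to both forests.
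While there are at least four ends, choose three ends other than $o$.
In each forest, at most one of the three pairs among them consists of the two ends of a single path.
So some pair has this property in neither forest.
Join that pair by a virtual edge in both.
The results are again linear forests with a common set of ends.
After $t := |N|/2 - 1$ steps, each is a single path from $o$ to the same node $o'$, and the virtual edges pair up $N \setminus \{o,o'\}$.

If $t=0$ we are done.
Otherwise, let $C' := C - (I \cup \{o,o'\})$.
The deleted set is $(q+2)$-small, so $C'$ has minimum degree greater than $c-q-2 \ge 5q$.
Since $6q+2 \le c$, the graph $C'$ stays connected after the deletion of any $5q$ further nodes.
Thus $C'$ is $5q$-connected, and $5q \ge 10t$.
By Theorem \ref{thm:tw}, we can replace the virtual edges by node-disjoint paths in $C'$.
Each of these meets $F^+ \cup F^-$ only at its own endpoints.
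Letting $K$ be their union, both $F^+ \cup K$ and $F^- \cup K$ are simple paths, and their weights differ by $w(F^+) - w(F^-)$.
\end{proof}

\section{Alternating Sums} \label{sec:alt}

\subsection{Alternating Sums on Cycles}

The \emph{alternating sum} of an even cycle $(v_0, \dots, v_{\ell-1})$ is $\sum_{i} (-1)^i w(v_i v_{i+1})$, with indices modulo $\ell$.
We will find the signs of all short alternating sums in advance, and share them among all sources.

\begin{theorem}[Kane, Lovett, and Moran {\cite[Corollary 1.9]{KLM19}}] \label{thm:klm}
Let $\mathcal{H} \subset \mathbb{Z}^d$ be a set of vectors with entries of absolute value at most $W$.
There is a deterministic decision tree that finds the signs of all $\langle h, w \rangle$, $h \in \mathcal{H}$, for an unknown $w \in \mathbb{R}^d$, using $O(d \log(dW) \log |\mathcal{H}|)$ queries.
Each query asks for the sign of $\langle h, w\rangle$ or of $\langle h-h', w \rangle$, where $h, h' \in \mathcal{H}$.
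\end{theorem}

\begin{lemma} \label{lem:cycles}
With $\Os(m)$ simple comparisons, we can find the sign of the alternating sum of every even cycle of length at most $4k$ in $G_0$.
\end{lemma}
\begin{proof}
Fix a robust component $C$ of $G_0$ and an even length $4 \le \ell \le 4k$.
Say that a map $\chi : V \to \mathbb{Z}_\ell$ \emph{fits} a cycle $(v_0, \dots, v_{\ell-1})$ if $\chi(v_i) = i$ for all $i$.
A random map fits a given cycle with probability $\ell^{-\ell}$, and there are at most $n^\ell$ cycles.
So there is a list of $O(\ell^{\ell+1} \log n) = \Os(1)$ maps such that each cycle is fit by one of them.

For each $\chi$ on the list, apply Theorem \ref{thm:klm} to the coefficient vectors $h \in \{-1,0,1\}^{E(C)}$ of the alternating sums of the cycles in $C$ that $\chi$ fits.
This takes $\Os(|E(C)|)$ queries, for a total of $\Os(m)$ over all $C$, $\ell$, and $\chi$.
It remains to answer each query with a simple comparison.

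For a query $h$, the even edges and the odd edges of the cycle are two matchings on the same nodes, and Lemma \ref{lem:link} applies.
Now consider a query $h-h'$, coming from distinct cycles $S = (v_i)$ and $S' = (v'_i)$.
An edge on both cycles has the same position in both, and so it cancels.
Hence $h-h'$ has entries in $\{-1,0,1\}$.
Let $F^+$ and $F^-$ be its positive and negative edges.
The coefficients at each node sum to zero, so $F^+$ and $F^-$ have the same degree at each node.

The set $F^+$ consists of even edges of $S$ and odd edges of $S'$, so it has maximum degree at most $2$.
Suppose that it contains a cycle.
Each node of that cycle lies on both $S$ and $S'$, and so it equals $v_i = v'_i$ for some $i$.
One of its two edges in $F^+$ leads to a node in position $i+1$, which forces $v_{i+1} = v'_{i+1}$.
Continuing in this way gives $S = S'$, a contradiction.
So $F^+$ is a linear forest, and by symmetry so is $F^-$.
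They span at most $8k = q$ nodes, and Lemma \ref{lem:link} applies.
\end{proof}

\subsection{Alternating Sums on Paths}

Consider a moment during Dijkstra's algorithm from a source $s$.
We know a tree $T$ of shortest paths from $s$ to the \emph{settled} nodes, and no unsettled node is strictly closer to $s$ than a settled one.
Write $T[a,b]$ for the path in $T$ between $a$ and $b$.
For an edge $xy$ with $x$ settled and $y$ unsettled, its \emph{value} is
$$\val(x,y) := \dist(s,x) + w(xy).$$

Partition the nodes of $T$ into \emph{heavy paths} by joining each non-leaf to one child with a largest subtree.
The \emph{level} of a node $a$ is the number of edges of $T[s,a]$ that lie on no heavy path.
Levels are at most $\log n$, and the nodes of $T[s,a]$ with the same level as $a$ all lie on the heavy path of $a$.

Edges leaving a common heavy path are cheap to compare, because the answer does not depend on $s$.

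\begin{lemma} \label{lem:table}
Assume that the signs in Lemma \ref{lem:cycles} are known.
With $O(n^2 \log n)$ simple comparisons in total, over all sources and all moments, we can answer every request of the following form: given edges $xy, x'y$ of $G_0$, with $x$ an ancestor of $x'$ in $T$ and $y$ unsettled, find the sign of $\val(x,y) - \val(x',y)$.
\end{lemma}
\begin{proof}
We need the sign of $w(xy) - w(x'y) - \dist(x,x')$.
The signs of the $4$-cycles sort the common neighbors $y$ of $x, x'$ in $G_0$ by $w(xy) - w(x'y)$.
At the first request involving the ordered pair $(x,x')$, let $P := T[x,x']$.
For $y \notin P$, we can test the sign by comparing the edge $xy$ with the simple path formed by $P$ and $x'y$.
So binary search finds the signs for all $y \notin P$ with $O(\log n)$ comparisons, and we store them.

These signs answer all later requests for $(x,x')$.
Indeed, if $y$ is an internal node of $P$ and $x$ is an ancestor of $x'$ in the tree of any source $s'$, then $\dist(s',y) < \dist(s',x')$, and so $y$ is settled.
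\end{proof}

\begin{definition}[Candidate Graphs]
A \emph{candidate graph} is a bipartite colored subgraph of $G_0$ with sides $X, Y$, where $X$ consists of settled nodes of a single level and $Y$ consists of unsettled nodes.
Each node of $X$ is colored by its heavy path, and each node of $Y$ has a color of its own.
\end{definition}

For a path or cycle $Z = (x_0, y_1, x_1, \dots, y_r, x_r)$ in a candidate graph, with $x_i \in X$, we define
\begin{align*}
\alt(Z) &:= \sum_{i=1}^r \big(\val(x_{i-1}, y_i) - \val(x_i, y_i)\big)\\
&= \dist(s,x_0) - \dist(s,x_r) + \sum_{i=1}^r \big(w(x_{i-1} y_i) - w(x_i y_i)\big).
\end{align*}
If $Z$ is a cycle of length at most $4k$, then the distances cancel, and the sign of $\alt(Z)$ is known from Lemma \ref{lem:cycles}.
For paths, we have:

\begin{lemma} \label{lem:zigzag}
Let $Z = (x_0, y_1, \dots, y_r, x_r)$ be a simple path in a robust candidate graph, with $1 \le r \le 2k$.
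Suppose that none of $x_1, \dots, x_{r-1}$ has the color of $x_0$ or of $x_r$.
Then one simple comparison gives the sign of $\alt(Z)$.
\end{lemma}
\begin{proof}
Let
$$F^+ := T[s,x_0] \cup \{x_{i-1}y_i : 1 \le i \le r\}, \qquad F^- := T[s,x_r] \cup \{x_i y_i : 1 \le i \le r\},$$
so that $\alt(Z) = w(F^+) - w(F^-)$.
The two tree paths meet the candidate graph only in nodes with the color of $x_0$ or $x_r$.
In particular, they avoid the internal nodes of $Z$.
Hence $F^+$ and $F^-$ are linear forests, and the ends of each are $s$ and the $2r-1$ internal nodes of $Z$.
Their other nodes in the candidate graph form a $2$-small set.
Lemma \ref{lem:link} applies.
\end{proof}

\section{Proofs of the Main Theorems} \label{sec:main}

\subsection{Discarding Edges of a Candidate Graph}

Call the deletion of an edge $xy$ \emph{safe} if we retain another edge $x'y$ with $\val(x',y) \le \val(x,y)$.
The heart of the proof is the next lemma, whose cost is nearly linear in $|X|$ however many edges the graph has.
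Set
$$\delta := (2k+2)^{-(4k+2)}, \qquad p := n^{-2/k}, \qquad D := \left\lceil \frac{8k}{p\delta} \right\rceil.$$
Note that $1/\delta$ and $D$ are $\Os(1)$.

\begin{lemma} \label{lem:round}
Assume that the signs in Lemma \ref{lem:cycles} are known, and let $C$ be a robust candidate graph with sides $X, Y$.
With $\Os(|X|)$ simple comparisons, we can safely delete a random set of edges of expected size at least $\frac{\delta}{4k} |E(C)|$.
\end{lemma}

Here is the idea.
We give each $y \in Y$ a \emph{reference} $\rho(y)$, which is an alternating sum along a tree path from a root to $y$.
One binary search then compares $\val(x,y)$ with $\rho(y)$ for all neighbors $y$ of $x$ in a given tree.
If one edge at $y$ is found to be below the reference and another above it, then we can delete the second.
This is too expensive when $x$ has neighbors in many trees.
But in that case we can use $x$ to move nodes into a much smaller collection of trees, while keeping their references among the values of their edges.
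The number of trees cannot shrink in this way more than $k$ times.

\paragraph{References.}
Consider a forest in $C$ whose trees are rooted in $X$.
If the path from a root to $y \in Y$ is $(x_0, y_1, x_1, \dots, x_{r-1}, y_r = y)$, we set
$$\rho(y) := \val(x_0,y_1) - \val(x_1,y_1) + \val(x_1,y_2) - \dots + \val(x_{r-1}, y_r).$$
For an edge $xy$ with $y$ in the forest and $x$ outside it, we set $t(x,y) := \val(x,y) - \rho(y)$.
The following identities are immediate from the definitions, where $y \ne y'$ are neighbors of $x$.
\begin{enumerate}
\item[(a)] $t(x,y) = \alt(Z)$, where $Z$ goes from $x$ to $y$ and then to the root of $y$.
\item[(b)] If $y, y'$ are in different trees, then $t(x,y) - t(x,y') = \pm\alt(Z)$, where $Z$ joins their roots through $y, x, y'$.
\item[(c)] If $y, y'$ are in the same tree, then $t(x,y) - t(x,y') = \pm\alt(Z)$, where $Z$ is the cycle formed by $x$ and the tree path between $y$ and $y'$.
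\item[(d)] If we make $x$ a child of $y'$, and then make a node $y$ from outside that tree a child of $x$, the new reference of $y$ is $\val(x,y) - t(x,y')$.
\end{enumerate}

\paragraph{Construction.}
All of the following random choices are independent.
Give each color of $X$ a uniform \emph{layer} in $\{0, \dots, k\}$, inherited by its nodes.
Let each $y \in Y$ draw $2k+1$ uniform neighbors $z_{-k}(y), \dots, z_k(y)$, with replacement.
Draw uniform signs $\eps_1, \dots, \eps_k \in \{-1,+1\}$.

The roots of the initial forest $F_0$ are the nodes of layer $0$.
Each $y$ is a child of $z_0(y)$ if that node has layer $0$, and is left out otherwise.
For $j = 1, \dots, k$ we then perform the following \emph{stage}, in which $t$ refers to the forest $F_{j-1}$.
\begin{enumerate}
\item Each $x$ of layer $j$ samples $D$ uniform incident edges, with replacement.
It \emph{probes} each tree of $F_{j-1}$ that contains an endpoint of a sampled edge: that is, we find the sign of $t(x,y)$ for every neighbor $y$ of $x$ in that tree.
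\item Each tree of $F_{j-1}$ \emph{survives} with probability $p$.
\item Each $x$ of layer $j$ considers its sampled edges $xy'$ with $y'$ in a surviving tree and $\eps_j t(x,y') \ge 0$.
If there are any, it picks one minimizing $\eps_j t(x,y')$ and becomes a child of $y'$.
\item Each $y \in Y$ in a tree that did not survive becomes a child of $z_{\eps_j j}(y)$, provided that this node was attached in Step 3 of this stage.
\end{enumerate}
The forest $F_j$ consists of the surviving trees with these additions.

Let $M_j$ be the set of edges $xy$ for which the probes of stage $j$ reveal that $t(x',y) \le 0 \le t(x,y)$ for some other edge $x'y$, called a \emph{witness}.
At the end, take the largest of $M_1, \dots, M_k$.
At each $y$ that meets this set, choose one of its edges there and a witness $x'y$ for it.
Then delete all of its edges at $y$ other than $x'y$.
These deletions are safe, and they remove at least half of the set.
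So we delete at least $\frac{1}{2k} \sum_j |M_j|$ edges.

\paragraph{Cost of the construction.}
The forest $F_{j-1}$ has depth at most $2j-1$, so the paths and cycles in (a)--(c) have at most $4k$ edges.
Its roots have layer $0$, and its other nodes in $X$ have layers $1, \dots, j-1$.
Thus the path in (a) has endpoints in layers $j$ and $0$, the path in (b) has both endpoints in layer $0$, and neither has an internal node in the layer of an endpoint.
Nodes in different layers have different colors, so Lemma \ref{lem:zigzag} applies to both.

By (c), the neighbors of $x$ in one tree can be sorted by $t(x,\cdot)$ for free.
By (a), a probe then costs $O(\log n)$ comparisons.
By (b) and (c), Step 3 costs at most $D$ comparisons for each $x$.
The total is $O(|X| D \log n) = \Os(|X|)$.

\begin{proof}[Proof of Lemma \ref{lem:round}]
It remains to show that $\sum_j \mathbb{E}|M_j| \ge \frac{\delta}{2}|E(C)|$.
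Choose $y \in Y$ with probability proportional to its degree, independently of the construction, and write $z_i := z_i(y)$.
The choices $z_{\pm j}(\cdot)$ are not used before Step 4 of stage $j$.
So for $i = \pm j$, the edge $z_i y$ is uniform in $E(C)$, and it is independent of the layers, of $F_{j-1}$, and of the choices in Steps 1 and 2 of stage $j$.
In particular,
$$\Pr[z_j y \in M_j] = \mathbb{E}|M_j| \,/\, |E(C)|.$$
We consider three kinds of events.

\emph{The good event.}
Let $\mathcal{G}$ be the event that:
\begin{itemize}
\item the nodes $z_{-k}, \dots, z_k$ are distinct, and $\val(z_{-k}, y) \le \dots \le \val(z_k, y)$,
\item each $z_i$ has layer $|i|$, and
\item for each $j$, we have $\eps_j = -1$ if and only if $z_j$ probes a tree containing $y$ in stage $j$.
\end{itemize}
Since $y$ has degree greater than $c = 64k$, the nodes are distinct with probability at least $2^{-(2k+1)}$.
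Given this, they are in sorted order with probability at least $1/(2k+1)! \ge (k+1)^{-(2k+1)}$.
Distinct neighbors of $y$ have distinct colors, so the layers are then correct with probability $(k+1)^{-(2k+1)}$.
Finally, the probes of stage $j$ do not depend on $\eps_j, \dots, \eps_k$.
So once all other choices are fixed, exactly one of the $2^k$ sign sequences meets the last condition.
Multiplying, we get $\Pr[\mathcal{G}] \ge \delta$.

\emph{The bad events.}
For $1 \le j \le k$ and $\sigma \in \{-1,+1\}$, let $\mathcal{B}_{j,\sigma}$ be the event that, in stage $j$, the node $x := z_{\sigma j}$ satisfies the following:
\begin{enumerate}
\item[(i)] $x$ has layer $j$, the node $y$ lies in a tree of $F_{j-1}$ that $x$ does not probe, and $\sigma t(x,y) \ge 0$;
\item[(ii)] no sampled edge $xy'$ has $y'$ in a surviving tree and $0 \le \sigma t(x,y') \le \sigma t(x,y)$.
\end{enumerate}
We claim that $\Pr[\mathcal{B}_{j,\sigma}] \le 1/(pD)$.
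Condition on the layers, on $F_{j-1}$, and on $x$, which we may assume has layer $j$.
Then $xy$ and the sampled edges are $D+1$ independent uniform edges at $x$.
By symmetry, the probability of $\mathcal{B}_{j,\sigma}$ is $\frac{1}{D+1}$ times the expected number of these draws that would satisfy (i) and (ii) if the other $D$ were the sample.
The draws that satisfy (i) end in distinct trees.
List them in nondecreasing order of $\sigma t$.
The $r^{th}$ can satisfy (ii) only if none of the trees of the first $r-1$ survives.
So the expected number is at most $\sum_{r \ge 1} (1-p)^{r-1} = 1/p$, proving the claim.

\emph{The survival event.}
Let $\mathcal{A}$ be the event that $F_k$ is nonempty.
There are at most $n$ roots, so $\Pr[\mathcal{A}] \le np^k = 1/n$.

Now suppose that $\mathcal{G}$ occurs, that no bad event occurs, and that $z_j y \notin M_j$ for all $j$.
We show by induction on $j$ that $y$ lies in $F_j$, with a reference $\rho_j$ satisfying
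$$\val(z_{-j}, y) \le \rho_j \le \val(z_j, y).$$
For $j=0$ this holds with equality.
In stage $j \ge 1$, the inductive hypothesis gives $t(z_{-j}, y) \le 0 \le t(z_j, y)$.
If the tree of $y$ survives, then $\rho_j = \rho_{j-1}$ and we are done, so suppose that it does not.
Since $z_j y \notin M_j$, at least one of $z_j, z_{-j}$ does not probe this tree.
By the last condition of $\mathcal{G}$, the node $x := z_{\eps_j j}$ does not probe it.
Since $\mathcal{B}_{j, \eps_j}$ does not occur, Step 3 attaches $x$ to a node $y'$ with $t(x,y')$ between $0$ and $t(x,y)$.
Step 4 then attaches $y$ to $x$.
By (d), the new reference lies between $\val(x,y)$ and $\val(x,y) - t(x,y) = \rho_{j-1}$.
This completes the induction, and shows that $\mathcal{A}$ occurs.

Therefore
$$\sum_{j=1}^k \Pr[z_j y \in M_j] \ge \delta - \frac{2k}{pD} - \frac{1}{n} \ge \frac{\delta}{2},$$
using the choice of $D$ and the fact that $1/n \le \delta/4$ for large $n$.
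\end{proof}

\subsection{From Candidate Graphs to Shortest Paths}

We next iterate Lemma \ref{lem:round} until only a sparse set of edges is left.

\begin{lemma} \label{lem:block}
Let $B$ be a set of settled nodes.
With $\Os(|B|)$ simple comparisons, beyond those of Lemmas \ref{lem:cycles} and \ref{lem:table}, we can find a set $E_B$ of edges from $B$ to unsettled nodes such that:
\begin{enumerate}
\item for each unsettled $y$ with a neighbor in $B$, some edge of minimum value from $B$ to $y$ lies in $E_B$, and
\item apart from an exceptional set of expected size at most $1$, the edges of $E_B$ can be charged to their endpoints so that each node is charged $\Os(1)$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with all edges from $B$ to unsettled nodes.
Move those outside $G_0$ into $E_B$, keeping their charges from the construction of $G_0$.
Split the rest by the level of their settled endpoint, and handle each of the at most $1+\log n$ levels as follows.

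For each unsettled $y$ and each heavy path, use Lemma \ref{lem:table} to safely delete all but one of the edges between them.
What remains is a candidate graph.
Repeat the following $R := \lceil (12k/\delta) \ln n \rceil = \Os(1)$ times: apply Lemma \ref{lem:decomp}, move the removed edges into $E_B$ with their charges, and apply Lemma \ref{lem:round} to each robust component.
The expected number of edges left at the end is at most
$$n^2 \left(1 - \frac{\delta}{4k}\right)^R \le \frac{1}{n}.$$
Move these into $E_B$ as exceptional edges.

Each repetition makes $\Os(|B|)$ comparisons and charges each node at most $c(1+\log n)$ times.
This gives the cost and the second property.
The first property holds because every edge is either moved into $E_B$ or deleted safely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sort the edges by weight, and run Lemma \ref{lem:cycles}.
Together with all later uses of Lemma \ref{lem:table}, this costs $\Os(n^2)$ simple comparisons.
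We then run the following version of Dijkstra's algorithm from each source $s$.

The settled nodes are partitioned into \emph{blocks}.
When the $i^{th}$ node is settled, let $b$ be the largest power of $2$ dividing $i$.
The last $b$ settled nodes form a new block $B$, which replaces the blocks contained in it, and we compute $E_B$ by Lemma \ref{lem:block}.
The block $B$ is itself replaced after $|B|$ more nodes are settled.
The sizes of all blocks ever formed sum to $O(n \log n)$.

We keep a priority queue ordered by value.
For each settled $x$, in its current block $B$, the queue holds a lightest edge of $E_B$ from $x$ to an unsettled node, if there is one.
This edge is known from the initial sort.
The value of $xy$ is the weight of the simple path formed by $T[s,x]$ and $xy$, so each queue operation takes $O(\log n)$ simple comparisons.
By the first property in Lemma \ref{lem:block}, a minimum edge $xy$ of the queue has minimum value among all edges from settled to unsettled nodes.
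We may therefore settle $y$ with parent $x$, and the final tree is always a shortest path tree.

Forming a block $B$ takes $\Os(|B|)$ comparisons and $O(|B|)$ queue operations.
After that, the entry of a node $x \in B$ changes only when we settle a node $y$ with $xy \in E_B$.
At most $|B|$ nodes are settled during the life of $B$.
So each edge that causes a change is either exceptional or charged to one of at most $2|B|$ nodes, and the expected number of changes is $\Os(|B|)$.
Summing over blocks gives $\Os(n)$ expected comparisons per source, and $\Os(n^2)$ in total.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix a spanning tree, and let $h(e)$ be the number of edges on the tree path between the endpoints of $e$.
Give each tree edge weight $1$.
Make each other edge $e$ either \emph{cheap}, with weight $\sqrt{h(e)}$, or \emph{expensive}, with weight $n$.
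Every edge then has weight at least $\sqrt{h(e)}$.

An expensive edge is not a shortest path, since the tree path is lighter.
A cheap edge $e$ is the unique shortest path between its endpoints: any other path has edges $e_1, \dots, e_r$ with $r \ge 2$ and $\sum_i h(e_i) \ge h(e)$, and so its weight is at least $\sum_i \sqrt{h(e_i)} > \sqrt{h(e)}$.
Thus no two of these $2^{m-n+1}$ weightings share a correct output.
For each fixing of its random choices, the algorithm is a ternary decision tree in which they reach distinct leaves.
Their average depth is at least $(m-n+1)\log_3 2$, and averaging over the random choices completes the proof.
\end{proof}

\subsection{The Walk Setting}

\begin{proof}[Proof of Theorem \ref{thm:walks}]
After phase $j$, we will have a simple $u \leadsto v$ path $P_{uv}$ for each pair $(u,v)$ that is no heavier than any $u \leadsto v$ walk with at most $2^j$ edges.
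For $j=0$, take the empty path if $u=v$, the edge from $u$ to $v$ if it exists, and any simple path otherwise.
In each later phase, we replace $P_{uv}$ by a lightest walk of the form $P_{ux} P_{xv}$, with its cycles erased.
After $\lceil \log n \rceil$ phases, all paths are shortest.

To carry out a phase, apply Theorem \ref{thm:klm} to the linear forms $w(P_{ux}P_{xv}) - w(P_{ux'}P_{x'v})$.
There are at most $n^4$ of these, in $m$ variables, with coefficients of absolute value at most $2$.
So $O(m \log^2 n)$ queries suffice.
A query for one form is a path comparison.
For a difference of two forms, write them as $w(A) - w(B)$ and $w(A') - w(B')$, where $A, B$ are $u \leadsto v$ walks and $A', B'$ are $u' \leadsto v'$ walks.
For any simple $v \leadsto u'$ path $K$, we have
$$\big(w(A) - w(B)\big) - \big(w(A') - w(B')\big) = w(A K B') - w(B K A').$$
This is again a path comparison, and each side is a concatenation of five simple paths.
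\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simulate}]
View each undirected edge as two opposite directed edges.
Fix a node $r$, and use breadth-first search to find an $r \leadsto v$ path $A_v$ and a $v \leadsto r$ path $B_v$ for each $v$.
Reweight by potentials, as in \cite{Johnson77}:
$$\widehat{w}(u,v) := w(A_u) + w(u,v) - w(A_v) = w\big(A_u \, (u,v) \, B_v\big) - w(A_v B_v).$$
This changes neither the shortest paths nor the weights of cycles.
Run the given algorithm on $\widehat{w}$, storing each real as a pair $(P,Q)$ of closed walks at $r$ that represents $w(P) - w(Q)$.
(Subtraction is simulated by pairs in the same way in \cite{PR05}.)
The inputs have this form by the displayed equation.
We add two pairs by concatenating their walks, negate a pair by swapping its walks, and find the sign of a pair with one path comparison.
Each operation takes constant time.
\end{proof}

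\end{document}
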